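\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pHom}{\operatorname{\underline{Hom}}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pEnd}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\pC}{\underline{\mathcal C}}
\newcommand{\D}{\mathsf D_{\mathrm{sg}}}
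\newcommand{\modR}{\mathrm{mod}\,R}
\newcommand{\modpC}{\mathrm{mod}\,\underline{\mathcal C}}
\newcommand{\modpG}{\mathrm{mod}\,\underline{\mathcal G}}
\newcommand{\modpH}{\mathrm{mod}\,\underline{\mathcal H}}

\title{\bf A functorial characterization of modules of G-dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be a resolving subcategory of finitely generated modules over a
commutative Noetherian ring, with stable category $\pC$. We prove that the
functor category $\modpC$ is a Frobenius category if and only if $\C$
consists of modules of G-dimension zero and is closed under cosyzygies.
This settles a conjecture of Yoshino, who obtained it over henselian local
rings under the Auslander--Reiten conjecture, and for subcategories of finite
type. We also show that in his finite type theorem it is enough to assume
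finiteness for the modules of $\C$ that are not syzygies in $\C$.

\vspace{6pt}\noindent
{\bf Math Subject Classification 2020}: 13C60, 13D02, 13D07, 18G65
\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring and $\modR$ stands for the
category of its finitely generated modules. We write $\HH$ for the
subcategory of those $X\in\modR$ with
$$
\Ext^i_R(X,R)=0\quad\text{for all } i>0,
$$
and $\G$ for the subcategory of those $X\in\HH$ whose transpose $\tr X$ also
lies in $\HH$. The objects of $\G$ are the modules of G-dimension zero of
\cite{ABr}. Jorgensen and \c{S}ega \cite{JS} found rings with $\G\ne\HH$.

Yoshino \cite{Y} studied a resolving subcategory $\C$ of $\modR$ through the
category $\modpC$ of finitely presented contravariant functors on its stable
category. He showed that $\modpG$ is a Frobenius category, and made the
following conjecture \cite[Remark 5.3]{Y}.
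\begin{itemize}
\item[] {\it If $\C$ is resolving and $\modpC$ is a Frobenius category, then
$\C\subseteq\G$.}
\end{itemize}
For henselian local rings he deduced it from the Auslander--Reiten
conjecture, which predicts that $X$ is projective when
$\Ext_R^{>0}(X,X\oplus R)=0$. His main theorem \cite[Theorem 5.5]{Y} is the
case of finite type: if $R$ is henselian local and $\C\subseteq\HH$ is a
resolving subcategory with finitely many indecomposable modules, then $\modpC$
is a Frobenius category and $\C\subseteq\G$.

This theorem has been extended in several ways. Beligiannis
\cite[Proposition 5.9]{B} proved it for Artin algebras, and Ringel and Zhang
\cite{RZ} showed, again for Artin algebras, that $\G=\HH$ if $\HH$ has only
finitely many indecomposable torsionless modules. Matsui and Takahashi
\cite{MT} generalized the functorial results of \cite{Y}. Following
\cite{CPST} and \cite{T}, Mifune and Tanigawa \cite{MiT} recently determined
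the resolving subcategories of finite type over any local ring, and the
contravariantly finite ones over any henselian local ring. Inside $\HH$ these
are only the free modules and the maximal Cohen--Macaulay modules over a
Gorenstein ring. Those results therefore do not reach any other subcategory
with the Frobenius property.

The purpose of this paper is to prove the conjecture, and to find hypotheses
that are necessary and sufficient for the conclusion of Yoshino's theorem.
Let $\Omega\C$ be the class of first syzygies of modules in $\C$. Our main
result, Theorem \ref{main}, says that for every $R$ and every resolving
subcategory $\C$,
$$
\modpC \text{ is a Frobenius category}
\quad\Longleftrightarrow\quad \C=\Omega\C\subseteq\G .
$$
It also says that $\C\subseteq\HH$ has these properties as soon as it is of
finite type \emph{modulo} $\Omega\C$, or $\Omega\C$ is covariantly finite in
$\C$. The ring need not be local, and the Auslander--Reiten conjecture is
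neither used nor proved. One consequence is complementary to the theorem of
Ringel and Zhang: over a henselian local ring, $\G=\HH$ holds if all but
finitely many indecomposable modules in $\HH$ are torsionless.

After the preliminaries in \S2, we prove in \S3 a freeness criterion for
modules in $\HH$ over a local ring (Theorem \ref{free}). Its proof lets the
algebra $\Tor^R(k,k)$ act on a doubly infinite complex attached to the module,
and derives a contradiction from the growth of Betti numbers. In \S4 we check
that the quasi-Frobenius property forces $\C\subseteq\HH$ over an arbitrary
$R$. The main theorem is proved in \S5.

\section{Preliminaries and notation}

Subcategories of $\modR$ are assumed to be full, to contain the projective
modules, and to be closed under isomorphisms, finite direct sums and direct
summands. Such a subcategory is \emph{resolving} if it is closed under
extensions and kernels of epimorphisms. Both $\G$ and $\HH$ are resolving. We
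put $X^*=\Hom_R(X,R)$. The quotient of $\Hom_R(X,Y)$ by the maps factoring
through projective modules is $\pHom_R(X,Y)$; these are the morphism sets of
the stable category $\pC$. We denote by $\Omega\C$ the class of all kernels of
epimorphisms $P\to V$ with $P$ projective and $V\in\C$.

As in \cite{Y}, an abelian category with enough projectives is
\emph{quasi-Frobenius} if its projective objects are injective. It is
\emph{Frobenius} if moreover it has enough injectives and these are
projective. We need the following results from
\cite[Lemma 2.7, Proposition 3.3, Theorem 3.7]{Y}.

\begin{prop}[Yoshino]\label{Yos}
Let $\C$ be a resolving subcategory of $\modR$.
\begin{itemize}
\item[$(1)$] The functor $\pHom_R(V,\ \ )$ is half-exact for every $V\in\modR$.
\item[$(2)$] The category $\modpC$ is abelian, with kernels and cokernels
computed objectwise. It has enough projectives, and these are the direct
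summands of the functors $\pHom_R(\ \ ,X)|_{\pC}$ with $X\in\C$.
\item[$(3)$] If $\C=\Omega\C\subseteq\HH$, then $\modpC$ is a Frobenius category.
\end{itemize}
\end{prop}

Let $\D(R)$ be the quotient of the bounded derived category of $\modR$ by the
perfect complexes. It is an $R$-linear triangulated category in which
$\Omega X\cong X[-1]$. We write $\Hom$ and $\End$ without subscript for its
morphisms. The \emph{fiber} of a morphism is its cone shifted by $[-1]$.
For modules $X,Y$ one has
$\Hom(X,Y)=\varinjlim_n\pHom_R(\Omega^nX,\Omega^nY)$; see \cite{KV1}.
If $X\in\HH$, the natural maps
$$
\pHom_R(X,Y)\longrightarrow\Ext^1_R(X,\Omega Y)\longleftarrow
\pHom_R(\Omega X,\Omega Y)
$$
are bijective for all $Y$. Consequently
\begin{equation}\label{hom}
\Hom(X,Y)=\pHom_R(X,Y),\qquad \Hom(X,Y[1])=\Ext^1_R(X,Y)\qquad (X\in\HH).
\end{equation}
Thus for $\C\subseteq\HH$ we may regard $\pC$ as a full subcategory of
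$\D(R)$. An object of $\D(R)$ is said to lie in $\C$, or in $\Omega\C$, if it
is isomorphic to a module in that class.

\begin{lemma}\label{basic}
Let $\C\subseteq\HH$ be resolving.
\begin{itemize}
\item[$(1)$] In $\D(R)$, both $\C$ and $\Omega\C=\C[-1]\subseteq\C$ are closed
under extensions. The fiber of a morphism in $\pC$ lies in $\C$.
\item[$(2)$] If the identity of $X\in\C$ factors in $\pC$ through a module in
$\Omega\C$, then $X\in\Omega\C$.
\item[$(3)$] If $\C=\Omega\C$, then $\C\subseteq\G$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{hom}, every morphism $X\to Y[1]$ with $X,Y\in\C$ comes from a
short exact sequence. The fiber of $X\to Y$ is an extension of $X$ by $Y[-1]$.

(2) After adding a projective summand to the syzygy, we get an exact sequence
$0\to X\oplus X_1\to P\to V\to 0$ with $P$ projective and $V\in\C$. Then
$X_1\in\C$, and $P/X$ is an extension of $V$ by $X_1$. So $P/X\in\C$.

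(3) Each $X\in\C$ is a cokernel in a doubly infinite exact complex of finitely
generated projective modules, all of whose cokernels lie in $\HH$. The dual
complex is exact, and this gives $\tr X\in\HH$.
\end{proof}

For a prime ideal $\p$ we shall write $R'$ for the completion of $R_\p$, and
put $X'=X\otimes_RR'$. This flat base change gives an exact functor
$\D(R)\to\D(R')$ and sends $\HH$ into the corresponding category $\HH(R')$.
By \eqref{hom},
\begin{equation}\label{bc}
\Hom(X',Y')=\Hom(X,Y)\otimes_RR'\qquad (X,Y\in\HH).
\end{equation}

\section{A freeness criterion for modules in $\HH$}

In this section $(R,\m,k)$ is a local ring. We write $\beta_n(N)$ for the Betti
numbers of a module $N$, and put $\beta_n=\beta_n(k)$. Our aim is the
following theorem.

\begin{thm}\label{free}
Let $X\in\HH$. Suppose that $\m\,\pEnd_R(X)=0$ and that
$\pHom_R(X,\Omega^nX)=0$ for all $n>0$. Then $X$ is free.
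\end{thm}

Let $P$ be an acyclic closure of $k$ over $R$. This is a DG algebra resolution
of $k$, obtained from $R$ by adjoining exterior variables of odd degree and
divided power variables of even degree. We use three known facts.
\begin{itemize}
\item[(a)] The resolution $P$ is minimal (Gulliksen, Schoeller;
\cite[Theorem 6.3.5]{Av}). So $A=k\otimes_RP$ has zero differential and
$\dim_kA_n=\beta_n$.
\item[(b)] For each variable $y$ there is an $R$-linear chain derivation
$\partial_y$ of $P$ of degree $-|y|$, compatible with divided powers, such
that $\partial_y(y)=1$ and $\partial_y(z)=0$ for every other variable $z$ with
$|z|\le|y|$ (\cite[\S6.3]{Av}).
\item[(c)] If $R$ is not a complete intersection, there is a variable in every
positive degree (Halperin \cite{H}; \cite[\S7.3]{Av}).
\end{itemize}
Let $a\in A$ be nonzero and homogeneous of positive degree, and let $y$ be a
variable of largest degree occurring in $a$. By (b), $\partial_y(a)$ is the
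partial derivative of $a$ with respect to $y$, so it is nonzero. Hence:
\begin{itemize}
\item[(d)] A graded subspace $I\subseteq A$ with $I_0=0$ that is stable under
all the $\partial_y$ is zero.
\end{itemize}

\begin{defn}
An \emph{$A$-module with derivations} is a graded $A$-module
$W=\bigoplus_{n\in\mathbb Z}W_n$ with $\dim_kW_n<\infty$ for all $n$, together
with $k$-linear operators $\partial_y$ of degree $-|y|$ such that
$$
\partial_y(aw)=\partial_y(a)w+(-1)^{|y||a|}a\,\partial_y(w)
\qquad(a\in A,\ w\in W).
$$
\end{defn}

Such structures are close to the actions of $\Ext_R(k,k)$ on stable cohomology
studied in \cite{AV}. The next lemma is a form of the classical freeness
argument for Hopf modules; compare \cite{MM}.

\begin{lemma}\label{bounded}
Let $W$ be an $A$-module with derivations, and suppose $W_d\ne0$.
\begin{itemize}
\item[$(1)$] If $W_n=0$ for $n<d$, then $\dim_kW_{d+n}\ge\beta_n$ for all $n\ge0$.
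\item[$(2)$] If $W_n=0$ for $n>d$, then $\dim_kW_{d-n}\ge\beta_n$ for all $n\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $0\ne w\in W_d$. All the $\partial_y$ kill $w$, so the annihilator of
$w$ in $A$ is stable under them. It is zero by (d).

(2) Take a nonzero linear form $\lambda$ on $W_d$, and set
$I_n=\{a\in A_n\mid\lambda(aW_{d-n})=0\}$. If $a\in I_n$ and
$w\in W_{d-n+|y|}$, then $aw=0$ for degree reasons. Hence
$\partial_y(a)w=\pm a\,\partial_y(w)$, which is killed by $\lambda$. Thus $I$
is stable under the $\partial_y$, and $I=0$ by (d). So $A_n$ embeds in the
dual of $W_{d-n}$.
\end{proof}

The main point of this section is that an unbounded module breaks into two
pieces of these kinds.

\begin{prop}\label{split}
Assume that $R$ is not a complete intersection, and let $W$ be an $A$-module
with derivations. Then there are an integer $c$ and a graded $A$-submodule
$V\subseteq W$, stable under all the $\partial_y$, such that
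$$
V_n=W_n\ \text{ for } n\le-c,\qquad V_n=0\ \text{ for } n\ge c.
$$
\end{prop}

\begin{proof}
By (c) we can choose a variable $y_d$ of degree $d$ for every odd $d>0$. Write
$\partial_d$ for the corresponding operator. Let $\Lambda\subseteq A$ be the
exterior algebra on all the $y_d$, and $\Lambda^{(r)}$ the exterior algebra on
$y_1,y_3,\dots,y_{4r-1}$.

(i) We show first that $W$ is a graded free $\Lambda^{(r)}$-module. On $W$ we
have
\begin{equation}\label{cl}
\partial_dy_e+y_e\partial_d=\delta_{de}\qquad(e\le d).
\end{equation}
We claim that any graded module $U$ over the exterior algebra on finitely many
$y_d$, with operators $\partial_d$ satisfying \eqref{cl}, is free. We use
induction on the number of variables. Let $e$ be the least index. By
\eqref{cl} the kernel of $y_e$ on $U$ is $y_eU$, and this subspace is stable
under $y_d$ and $\partial_d$ for $d>e$. By induction it has a homogeneous basis
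$\{y_ev_i\}$ over the exterior algebra on the remaining variables. Since
multiplication by $y_e$ identifies $U/y_eU$ with $y_eU$, the $v_i$ form a basis
of $U$ over the whole exterior algebra.

(ii) Next we locate the basis elements. Set
$$
c=4\Bigl(1+\sum_{n=-3}^{0}\dim_kW_n\Bigr),
$$
and let $r\ge c$. Put $S_1=\{1,5,\dots,4r-3\}$ and $S_2=\{3,7,\dots,4r-1\}$.
Let $\sigma_i\ge c$ be the sum of the elements of $S_i$. Then
$\sigma=\sigma_1+\sigma_2$ is the top degree of $\Lambda^{(r)}$.

The sum of a proper subset of $S_i$ can be increased by an amount between $1$
and $4$: insert the least missing element, and remove its predecessor in $S_i$
if it has one. Hence for every integer $j$ with $0\le j\le\sigma_i$, some
subset of $S_i$ has its sum in $[j-3,j]$.

Now let $c\le j\le\sigma-c$. The interval
$[0,\sigma_1]\cap[j-\sigma_2,j]$ has length
$\min\{j,\sigma_1,\sigma_2,\sigma-j\}\ge c$, so it contains at least $c/4$
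different subset sums of $S_1$. To each of them we can add a subset sum of
$S_2$ so that the total lies in $[j-3,j]$. Therefore $\Lambda^{(r)}$ has at
least $c/4$ monomials with degree in $[j-3,j]$. A basis element of $W$ of
degree $-j$ would then give $\sum_{n=-3}^0\dim_kW_n\ge c/4$, contrary to the
choice of $c$.

Thus each basis element $v$ satisfies $|v|>-c$ or $|v|+\sigma<c$. This gives a
decomposition into graded free $\Lambda^{(r)}$-modules
$$
W=W^{+,r}\oplus W^{-,r},
$$
where $W^{+,r}$ is concentrated in degrees $>-c$ and $W^{-,r}$ in degrees $<c$.
Note that $c$ does not depend on $r$.

(iii) Define $V_n=\{w\in W_n\mid\Lambda_jw=0\text{ for } j\gg0\}$. Since $A$ is
graded commutative, $V$ is an $A$-submodule.

If $w\in W_n$ with $n\le-c$, then $w\in W^{-,r}$ for all $r\ge c$. So
$\Lambda w$ is concentrated in degrees $<c$, and $w\in V$.

If $0\ne w\in W_n$ with $n\ge c$, then $w\in W^{+,r}$ for all $r\ge c$. Expand
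$w$ in a basis of $W^{+,r}$, choose a shortest monomial occurring in the
coefficients, and let $\mu\in\Lambda^{(r)}$ be the complementary monomial. Then
$\mu w$ is a nonzero element of $\Lambda^{(r)}_\sigma W^{+,r}$, so
$|\mu|+n>\sigma-c$. As $\sigma$ tends to infinity with $r$, we get $w\notin V$.

Finally, let $w\in V$ be homogeneous. Since $V$ is an $A$-submodule vanishing
in degrees $\ge c$, we have $A_jw=0$ for $j\gg0$. Hence
$\pm a\,\partial_y(w)=\partial_y(aw)-\partial_y(a)w=0$ for all $a$ of large
degree, and $\partial_y(w)\in V$.
\end{proof}

We record two more lemmas, both of a standard nature.

\begin{lemma}\label{betti}
Assume that $R$ is not a complete intersection.
\begin{itemize}
\item[$(1)$] The sequence $\beta_n$ is positive and nondecreasing.
\item[$(2)$] For each $N\in\modR$ there is a constant $h(N)$ with
$\beta_n(N)\le h(N)\beta_n$ for all $n$.
\item[$(3)$] There is a constant $\gamma$ with
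$\beta_{i+j}\le\gamma\beta_i\beta_j$ for all $i,j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A variable of degree $1$ and a variable of degree $2$ contribute the factor
$(1+t)/(1-t^2)=1/(1-t)$ to the Hilbert series of $A$. The remaining factor has
nonnegative coefficients and constant term $1$.

(2) Let $K$ be the Koszul complex on $e$ minimal generators of $\m$. Put
$h_i(N)=\dim_kH_i(K\otimes_R N)$ and $h(N)=\sum_ih_i(N)$. Since $k\otimes_RK$
has zero differential, $\Tor_n^R(k,N)$ is a direct summand of
$\Tor^R_n(k,K\otimes_RN)$. Filtering $K\otimes_RN$ by its truncations, we obtain
$\beta_n(N)\le\sum_ih_i(N)\beta_{n-i}\le h(N)\beta_n$.

(3) Take minimal syzygies. The exact sequence
$0\to\Omega^nk\to R^{\beta_{n-1}}\to\Omega^{n-1}k\to0$ gives
$h_i(\Omega^nk)\le h_{i+1}(\Omega^{n-1}k)+\beta_{n-1}h_i(R)$. Iterating this and
using (1), we get $h_i(\Omega^nk)\le(h(k)+h(R))\beta_n$. So
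$h(\Omega^nk)\le\gamma\beta_n$ with $\gamma=(e+1)(h(k)+h(R))$. By the proof of
(2), $\beta_{i+j}=\beta_j(\Omega^ik)\le\gamma\beta_i\beta_j$.
\end{proof}

\begin{lemma}\label{double}
Let $C_{p,q}$ be a double complex such that each $C_{\bullet,q}$ is exact.
Suppose that on each diagonal $p+q=n$ the terms vanish for $p\ll0$. Then the
total complex formed with direct products is exact.
\end{lemma}

\begin{proof}
Let $(z_p)_{p\ge p_0}$ be a cycle, with $z_p\in C_{p,n-p}$. Then $z_{p_0}$ is a
cycle in $C_{\bullet,n-p_0}$, so it is the image of some
$w_{p_0+1}\in C_{p_0+1,n-p_0}$. Subtracting the total boundary of $w_{p_0+1}$
leaves a cycle that starts at $p_0+1$. Repeating this, we find an element
$(w_p)$ of the product whose boundary is $(z_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that $X$ is not free. We may assume that it has no free summand. Its
projective dimension is infinite, because $\Ext_R^d(X,R)\ne0$ for a nonzero
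module of finite projective dimension $d$.

(i) Let $F\to X$ and $L\to X^*$ be minimal free resolutions. Splice $F$ and
$L^*$ along the map $F_0\to X\to X^{**}\to L_0^*$. This gives a complex $T$ with
$$
T_n=F_n,\qquad T_{-1-n}=L_n^*\qquad(n\ge0).
$$
It is minimal since $X$ has no free summand, and $T^*$ is exact since
$X\in\HH$. Put $b_n=\operatorname{rank}T_n$. All $b_n$ with $n\ge0$ are
positive. So are all $b_n$ with $n<0$. Otherwise $L$ would be bounded, and the
cokernels in the minimal exact complex $T^*$ would have arbitrarily large
finite projective dimension, contradicting the Auslander--Buchsbaum formula.

Every map from $X$ to a free module extends to $T_{-1}$, so
$H_0(\Hom_R(T,Y))=\pHom_R(X,Y)$ for each module $Y$. The exactness of $T^*$
allows dimension shifting in $Y$, and we get
$$
H_n(\Hom_R(T,X))\cong\pHom_R(X,\Omega^nX)\qquad(n\ge0).
$$
For $j\ge1$ the left side with $n=j+1$ is $\Tor_j^R(X^*,X)$. Therefore
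\begin{equation}\label{tor}
\Tor_j^R(X^*,X)=0\qquad(j>0).
\end{equation}

(ii) Suppose that $R$ is a complete intersection. Then $R$ is Gorenstein, so
$X\in\G$. By \eqref{tor},
$$
\RHom_R(X,X)\simeq\RHom_R(X,\RHom_R(X^*,R))\simeq\RHom_R(X\otimes_RX^*,R),
$$
and the last complex has bounded homology. Over a complete intersection, a
module with $\Ext^i_R(X,X)=0$ for $i\gg0$ has finite projective dimension
\cite[Theorem 4.2]{ABu}. This is a contradiction. So from now on $R$ is not a
complete intersection.

(iii) We make $W=k\otimes_RT$ into an $A$-module with derivations. Consider the
DG $R$-algebra $B=\Hom_R(T,T)$ and the surjections
$$
B\longrightarrow\Hom_R(T,F)\longrightarrow\Hom_R(T,X).
$$
Their kernels are exact by Lemma \ref{double}. For the first we use
$C_{p,q}=\Hom_R(T_{-p},T_q)$ with $q<0$, and the exactness of $T^*$. For the
second we use $C_{p,q}=\Hom_R(T_{-q},Z_p)$, where $Z$ is the exact complex
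$\Ker(F\to X)$. Hence $H_n(B)=0$ for $n>0$, and the $R$-algebra $E=H_0(B)$ is
killed by $\m$.

Let $B^+$ be the DG subalgebra of $B$ made of the cycles of degree $0$ and all
components of positive degree. Then $B^+\to E$ is a quasi-isomorphism of DG
$R$-algebras. Since $P$ is a bounded below complex of free modules,
$P\otimes_RB^+\to P\otimes_RE$ is a quasi-isomorphism too. By (a) it yields an
isomorphism of graded algebras
\begin{equation}\label{alg}
H(P\otimes_RB^+)\cong A\otimes_kE,
\end{equation}
which commutes with the operators $\partial_y\otimes1$.

Let $Q$ be the total complex with $Q_n=\prod_{i\ge0}P_i\otimes_RT_{n-i}$.
Applying Lemma \ref{double} to $\Ker(P\to k)\otimes_RT$, we see that the
augmentation $Q\to k\otimes_RT$ is a quasi-isomorphism. As $T$ is minimal,
$H(Q)=W$. The rule
$$
(a\otimes f)(a'\otimes t)=(-1)^{|f||a'|}aa'\otimes f(t),
$$
applied componentwise, makes $Q$ a DG module over $P\otimes_RB^+$. The
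operators $\partial_y\otimes1$ act on $Q$, commute up to sign with its
differential, and satisfy the Leibniz rule for this action. Pass to homology
and restrict scalars along $A\to A\otimes_kE$ in \eqref{alg}. This gives the
required structure on $W$.

(iv) Let $V\subseteq W$ be as in Proposition \ref{split}. Since
$\dim_kW_n=b_n>0$ for all $n$, the module $W/V$ is nonzero and bounded below,
and $V$ is nonzero and bounded above. By Lemmas \ref{bounded} and
\ref{betti}(1), there is an $s\ge0$ such that
$$
b_{n+s}\ge\beta_n,\qquad b_{-1-n-s}\ge\beta_n\qquad(n\ge0).
$$
By \eqref{tor}, $F\otimes_RL$ is a minimal free resolution of
$N=X\otimes_RX^*$. Using Lemma \ref{betti} twice, we find
$$
\frac{n+1}{\gamma}\,\beta_n\le\sum_{i+j=n}\beta_i\beta_j
\le\sum_{i+j=n}b_{i+s}\,b_{-1-j-s}\le\beta_{n+2s}(N)
\le h(N)\,\gamma\,\beta_{2s}\,\beta_n
$$
for every $n\ge0$. This is impossible for large $n$.
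\end{proof}

\section{The quasi-Frobenius property over arbitrary rings}

We return to an arbitrary commutative Noetherian ring $R$. The next theorem is
\cite[Theorem 4.2]{Y} when $R$ is henselian local; see also \cite{MT}. We need
it without Krull--Schmidt decompositions, so we include a proof. The use of a
module of length two at the end comes from Yoshino's argument.

\begin{thm}\label{qF}
Let $\C$ be a resolving subcategory of $\modR$. If $\modpC$ is a
quasi-Frobenius category, then $\C\subseteq\HH$.
\end{thm}

\begin{proof}
Since $\C$ is closed under syzygies, it suffices to show that
$\Ext^1_R(X,R)=0$ for all $X\in\C$. Let $\sigma\in\Ext^1_R(X,R)$ be represented
by
$$
0\longrightarrow R\longrightarrow Y\overset{p}{\longrightarrow}X\longrightarrow0 .
$$
Then $Y\in\C$, and $\pHom_R(\ \ ,Y)|_{\pC}\to\pHom_R(\ \ ,X)|_{\pC}$ is a
monomorphism by Proposition \ref{Yos}(1). Its source is injective, so it
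splits. Hence there is a map $\alpha:Y\to Q$, with $Q$ projective, such that
$(p,\alpha):Y\to X\oplus Q$ is a split monomorphism. Its cokernel $X_\sigma$
lies in $\C$. Since $p$ is surjective with kernel $R$, there is an exact
sequence
\begin{equation}\label{Xs}
0\longrightarrow R\longrightarrow Q\longrightarrow X_\sigma\longrightarrow0 .
\end{equation}
Moreover $\Ext^1_R(p,R)$ is a split epimorphism whose kernel is isomorphic to
$\Ext^1_R(X_\sigma,R)$. That kernel is $R\sigma$.

Thus every cyclic submodule of $\Ext^1_R(X,R)$ is a direct summand. Let $\m$ be
a maximal ideal and $a\in\m$. Then $Ra\sigma$ is a direct summand of $R\sigma$
contained in $\m\sigma$, so $(Ra\sigma)_\m=0$ by Nakayama's lemma. We conclude
that
\begin{equation}\label{ss}
\m\Ext^1_R(X,R)_\m=0\quad\text{for all $X\in\C$ and all maximal ideals $\m$.}
\end{equation}

Suppose that $\Ext^1_R(X,R)_\m\ne0$. By \eqref{ss}, $\m$ is an associated prime
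of $\Ext^1_R(X,R)$, so we can choose $\sigma$ with $R\sigma\cong R/\m$. The dual
of \eqref{Xs} is then a presentation $Q^*\to R\to R/\m\to0$. As $R\to Q$ is
injective, $\m$ has zero annihilator, and so $\m\ne\m^2$. Choose an ideal
$\mathfrak a$ with $\m^2\subseteq\mathfrak a\subset\m$ and
$\m/\mathfrak a\cong R/\m$. The horseshoe lemma, applied to
$0\to R/\m\to R/\mathfrak a\to R/\m\to0$, gives a presentation
$Q^*\oplus Q^*\to R^2\to R/\mathfrak a\to0$. By the snake lemma the dual map
$R^2\to Q\oplus Q$ is injective, and its cokernel $Z$ is an extension of
$X_\sigma$ by $X_\sigma$. So $Z\in\C$ and $\Ext^1_R(Z,R)\cong R/\mathfrak a$.
This contradicts \eqref{ss}.
\end{proof}

\section{Characterizing the Frobenius property}

A morphism $u:X\to M$ in $\pC$ with $M\in\Omega\C$ is a \emph{left
$\Omega\C$-approximation} if every morphism in $\pC$ from $X$ to a module in
$\Omega\C$ factors through $u$. We can now state the main theorem.

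\begin{thm}\label{main}
Let $R$ be a commutative Noetherian ring. The following conditions on a
resolving subcategory $\C$ of $\modR$ are equivalent.
\begin{itemize}
\item[$(1)$] $\modpC$ is a Frobenius category.
\item[$(2)$] $\C\subseteq\HH$, and there is a module $G\in\C$ such that every
module in $\C$ is a direct summand of $G^n\oplus M$ for some $n\ge0$ and some
$M\in\Omega\C$.
\item[$(3)$] $\C\subseteq\HH$, and every module in $\C$ has a left
$\Omega\C$-approximation.
\item[$(4)$] $\C\subseteq\G$ and $\C=\Omega\C$.
\end{itemize}
\end{thm}

In the three lemmas below, $\C\subseteq\HH$ is a resolving subcategory, and all
morphisms are taken in $\D(R)$. A morphism in $\pC$ is called \emph{negligible}
if it factors through a module in $\Omega\C$. The negligible morphisms form an
ideal. A morphism in $\pC$ is called \emph{dense} if its cone lies in
$\Omega\C$. Thus the dense morphisms to $X$ are the fibers of the morphisms
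from $X$ to modules in $\Omega\C$.

\begin{lemma}\label{neg}
The following hold for morphisms in $\pC$.
\begin{itemize}
\item[$(1)$] If $f:X\to Z$ is negligible, then $fs=0$ for some dense $s:Y\to X$.
\item[$(2)$] Let $s:Y\to X$ be dense and let $\alpha:Y\to M$ with
$M\in\Omega\C$. There is a morphism $u:X\to N$ with $N\in\Omega\C$ such that
$f:X\to Z$ factors through $u$ whenever $fs$ factors through $\alpha$. In
particular, if $fs$ is negligible then so is $f$.
\item[$(3)$] Suppose that the fiber of $q:K\to X$ lies in $\Omega\C$. If $qf$ is
negligible, then so is $f$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $f$ factors through $X\to M$ with $M\in\Omega\C$, take the fiber of
$X\to M$.

(2) Let $N$ be the cone of $(s,-\alpha):Y\to X\oplus M$, and $u$ the induced
morphism from $X$. By the octahedral axiom $N$ is an extension of the cone of
$s$ by $M$, so $N\in\Omega\C$. If $fs=g\alpha$, then $(f,g):X\oplus M\to Z$
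factors through $N$.

(3) Write $qf=g\alpha$ with $g:M\to X$ and $M\in\Omega\C$. The fiber of
$(q,-g):K\oplus M\to X$ is an extension of $M$ by the fiber of $q$, so it lies
in $\Omega\C$. The morphism $(f,\alpha)$ factors through it.
\end{proof}

For $X\in\C$ we define the ideal
$$
J(X)=\{a\in R\mid a\cdot1_X\text{ is negligible}\}.
$$
By Lemma \ref{basic}(2), $J(X)=R$ if and only if $X\in\Omega\C$.

\begin{lemma}\label{prime}
If $\C\ne\Omega\C$, then there are a module $X\in\C$ and a prime ideal $\p$ such
that $J(X)=\p$ and $\p\End(X)=0$.
\end{lemma}

\begin{proof}
For $X\in\C$ and $b\in R$, put $X_b=(K(b)\otimes_RX)[-1]$, where $K(b)$ is the
Koszul complex on $b$. There is a triangle
$$
X_b\overset{q}{\longrightarrow}X\overset{b}{\longrightarrow}X\longrightarrow X_b[1],
$$
so $X_b$ lies in $\C$. The identity of $X_b$ is killed by $b$, and by every
element that kills $1_X$. We claim that
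\begin{equation}\label{J}
J(X)+Rb\subseteq J(X_b),\qquad J(X_b)\cdot(J(X):b)\subseteq J(X).
\end{equation}
If $a\in J(X)$, then $aq$ is negligible. The fiber of $q$ is $X[-1]$, so
$a\in J(X_b)$ by Lemma \ref{neg}(3). This proves the first inclusion. Now let
$a\in J(X_b)$ and $cb\in J(X)$. By Lemma \ref{neg}(1) there is a dense
$s:Y\to X$ with $cbs=0$. Then $cs$ factors through $q$, so $acs$ is negligible.
By Lemma \ref{neg}(2) we get $ac\in J(X)$, which proves the second inclusion.

Choose $X$ so that $\p=J(X)$ is maximal among the proper ideals of this form.
If $cb\in\p$ and $c\notin\p$, the second inclusion of \eqref{J} shows that
$J(X_b)\ne R$. By the first inclusion and maximality, $b\in\p$. So $\p$ is
prime. For $b\in\p$, \eqref{J} gives $J(X_b)=\p$. Replacing $X$ by $X_b$
repeatedly, with $b$ running through a set of generators of $\p$, we arrive at
a module with both properties.
\end{proof}

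Theorem \ref{free} enters through the next lemma. Its first two parts adapt
Wakamatsu's lemma (see \cite{AR}), in the triangulated form familiar from
\cite{KV2}, to our base change.

\begin{lemma}\label{key}
Let $X\in\C$ and let $\p$ be a prime ideal with $\p\End(X)=0$. Suppose that
there is a morphism $u:X\to M$ with $M\in\Omega\C$ such that
$$
\Hom(M,V)_\p\longrightarrow\Hom(X,V)_\p
$$
is surjective for all $V\in\Omega\C$. Then $J(X)\not\subseteq\p$.
\end{lemma}

\begin{proof}
Let $R'$ be the completion of $R_\p$.

(i) We first make $u'$ minimal. Choose a decomposition $M'=L\oplus L_1$ in
which $u'=(v,0)$ in $\D(R')$, and in which $L$ has as few indecomposable
summands as possible. We claim that every $e\in\End(L)$ with $ev=v$ is
invertible. The subalgebra $R'[e]$ is commutative and finite over $R'$, hence a
product of local rings. So it contains an idempotent $\varepsilon$ such that
$e$ is invertible on $\varepsilon L$ and $1-e$ is invertible on
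$(1-\varepsilon)L$. Here idempotents split, because they lift to
$\End_{R'}(L)$. From $(1-e)v=0$ we get $(1-\varepsilon)v=0$, so $\varepsilon=1$
by the choice of $L$. This proves the claim.

(ii) Consider the map
\begin{equation}\label{v}
\Hom(L,V')\longrightarrow\Hom(X',V')
\end{equation}
induced by $v$. It is surjective for $V\in\Omega\C$, by the hypothesis and
\eqref{bc}. We show that it is injective for every $V\in\C$.

Let $\theta_1,\dots,\theta_n$ generate the kernel of
$\Hom(M,V)\to\Hom(X,V)$. Let $\pi:M_1\to M$ be the fiber of
$(\theta_i):M\to V^n$. Then $M_1$ is an extension of $M$ by $V^n[-1]$, so it
lies in $\Omega\C$. We have $u=\pi u_1$ for some $u_1:X\to M_1$. By the
hypothesis, $tu_1=gu$ for some $t\notin\p$ and $g:M\to M_1$. The endomorphism
$e=t^{-1}(\pi g)'$ of $M'$ satisfies $eu'=u'$ and $\theta_i'e=0$ for all $i$.
By flatness the $\theta_i'$ generate the kernel of
$\Hom(M',V')\to\Hom(X',V')$.

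Now let $\theta:L\to V'$ satisfy $\theta v=0$. Write $\iota:L\to M'$ and
$\rho:M'\to L$ for the inclusion and the projection. Then $\theta\rho u'=0$, so
$\theta\rho e\iota=0$. But $\rho e\iota v=v$, so $\rho e\iota$ is invertible by
(i). Hence $\theta=0$.

(iii) Let $Y$ be the fiber of $v$. It lies in $\HH(R')$ by
Lemma \ref{basic}(1). It is a direct summand of $U'$, where $U\in\C$ is the
fiber of $u$. For $V\in\C$ there is an exact sequence
\begin{multline*}
\Hom(L,V'[-1])\to\Hom(X',V'[-1])\to\Hom(Y,V'[-1])\\
\to\Hom(L,V')\to\Hom(X',V').
\end{multline*}
By (ii) the first map is surjective and the last is injective. Therefore
$\Hom(Y,V'[-1])=0$ for all $V\in\C$. Taking $V=\Omega^{n-1}U$, we obtain
$$
\Hom(Y,Y[-n])=0\qquad(n>0).
$$
Taking $V=M$, we obtain $\Hom(Y,L[-1])=0$. So $\End(Y)$ embeds in $\Hom(Y,X')$,
and is killed by the maximal ideal $\p R'$ of $R'$. By Theorem \ref{free},
applied over $R'$, the object $Y$ is zero.

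Thus $v$ is an isomorphism, and $1_{X'}$ factors through $M'$. Let
$I\subseteq\End(X)$ be the $R$-submodule generated by the morphisms that factor
through $M$. By \eqref{bc}, the class of $1_X$ vanishes in
$(\End(X)/I)\otimes_RR'$. Since $R'$ is faithfully flat over $R_\p$, we get
$t\cdot1_X\in I$ for some $t\notin\p$. Then $t\in J(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (4) implies (1) by Proposition \ref{Yos}(3), and it trivially implies
(2) and (3). We prove the remaining implications in three steps.

\medskip\noindent
(Step 1) {\it Condition $(1)$ implies $(3)$.}

By Theorem \ref{qF} we have $\C\subseteq\HH$. Let $X\in\C$. The negligible
endomorphisms of $X$ form a finitely generated $R$-module. Taking a direct sum
over a set of generators, we find $u:X\to M_0$ with $M_0\in\Omega\C$ through
which they all factor. We show that $u$ is a left $\Omega\C$-approximation.

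Let $\varphi:X\to M$ with $M\in\Omega\C$. The cokernel of
$\Hom(\ \ ,\varphi)|_{\pC}$ embeds in an injective object of $\modpC$. That
object is projective, so the cokernel embeds in a representable functor. By
Yoneda's lemma there is a morphism $g:M\to Z$ in $\pC$ such that
$$
\Hom(\ \ ,X)|_{\pC}\longrightarrow\Hom(\ \ ,M)|_{\pC}\longrightarrow
\Hom(\ \ ,Z)|_{\pC}
$$
is exact. Let $\psi:N\to M$ be the fiber of $g$. Then $N$ is an extension of
$M$ by $Z[-1]$, so it lies in $\Omega\C$. Since $g\varphi=0$, we have
$\varphi=\psi\alpha$ for some $\alpha:X\to N$. Since $g\psi=0$, the exact
sequence gives $\psi=\varphi\eta$ for some $\eta:N\to X$. Thus
$\varphi=\varphi\eta\alpha$. The endomorphism $\eta\alpha$ is negligible, so
$\varphi$ factors through $u$.

\medskip\noindent
(Step 2) {\it Condition $(3)$ implies $(4)$.}

Suppose that $\C\ne\Omega\C$, and take $X$ and $\p$ as in Lemma \ref{prime}. A
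left $\Omega\C$-approximation of $X$ satisfies the hypothesis of
Lemma \ref{key}. Hence $J(X)\not\subseteq\p$, a contradiction. So
$\C=\Omega\C$, and $\C\subseteq\G$ by Lemma \ref{basic}(3).

\medskip\noindent
(Step 3) {\it Condition $(2)$ implies $(4)$.}

Suppose again that $\C\ne\Omega\C$, and take $X$ and $\p$ as in
Lemma \ref{prime}. As in Step 2, it is enough to verify the hypothesis of
Lemma \ref{key}. Note that $\Hom(G,X)_\p$ is a finite dimensional vector space
over $R_\p/\p R_\p$. Among all $w:X\to M$ with $M\in\Omega\C$, choose one for
which $(\Ker\Hom(G,w))_\p$ has the least dimension. Let $s:Y\to X$ be its
fiber, which is dense. By (2) we can write $1_Y=e+\eta\alpha$, where $e$
factors through some $G^n$, and $\alpha:Y\to M_1$ and $\eta:M_1\to Y$ with
$M_1\in\Omega\C$. Let $u$ be the morphism attached to $s$ and $\alpha$ by
Lemma \ref{neg}(2).

Let $\varphi:X\to V$ with $V\in\Omega\C$. Comparing $w$ with
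$(w,\varphi):X\to M\oplus V$, we see that $\varphi$ kills
$(\Ker\Hom(G,w))_\p$. Hence there is a $t\notin\p$ such that $t\varphi sf=0$
for all $f:G\to Y$. It follows that $t\varphi se=0$, and so
$t\varphi s=t\varphi s\eta\alpha$. Therefore $t\varphi$ factors through $u$, as
required.
\end{proof}

Since $\G=\Omega\G$, the equivalence of (1) and (4) proves Yoshino's conjecture.

\begin{cor}
Over every commutative Noetherian ring, $\G$ is the largest resolving
subcategory $\C$ of $\modR$ for which $\modpC$ is a Frobenius category. In
particular, $\G=\HH$ if and only if $\modpH$ is a Frobenius category.
\end{cor}

The next corollary contains \cite[Theorem 5.5]{Y}. It puts no restriction on
the number of indecomposable modules in $\Omega\C$.

\begin{cor}
Let $R$ be a henselian local ring and let $\C\subseteq\HH$ be resolving. Suppose
that, up to isomorphism, only finitely many indecomposable modules in $\C$ lie
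outside $\Omega\C$. Then none does, $\modpC$ is a Frobenius category, and
$\C\subseteq\G$. In particular, if $\G\ne\HH$, then $\HH$ contains infinitely
many nonisomorphic indecomposable modules that are not torsionless.
\end{cor}

\begin{proof}
Condition (2) holds, with $G$ the direct sum of the finitely many exceptions.
For the last assertion it suffices to see that each torsionless $X\in\HH$ lies
in $\Omega\HH$. A generating set of $X^*$ gives an exact sequence
$0\to X\to R^n\to Z\to0$ with $\Ext^1_R(Z,R)=0$, and then $Z\in\HH$.
\end{proof}

Over an artinian ring the same method shows that a bound on lengths is enough.

\begin{cor}
Let $R$ be an artinian local ring and let $\C\subseteq\HH$ be resolving. If the
indecomposable modules in $\C$ outside $\Omega\C$ have bounded length, then
$\modpC$ is a Frobenius category and $\C\subseteq\G$.
\end{cor}

\begin{proof}
Let $\ell$ be a bound, and suppose that $\C\ne\Omega\C$. Take $X$ as in
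Lemma \ref{prime}; here $\p=\m$. Let $Y\to X$ be dense and let $Z$ be a nonfree
indecomposable summand of $Y$. Then $Z$ has a nonzero morphism to a module in
$\Omega\C$. Otherwise $\Hom(Z,Y)\to\Hom(Z,X)$ would be injective, so $\m$ would
kill $\End(Z)$, and $Z$ would be free by Theorem \ref{free}.

Take the direct sum of such morphisms over the nonfree indecomposable summands
of $Y$, and let $Y_1\to Y$ be its fiber. This morphism is dense, and none of
its components between nonfree indecomposable summands is an isomorphism.
Composites of dense morphisms are dense by the octahedral axiom. So, starting
from $Y=X$, we can repeat the construction $2^\ell$ times. The resulting dense
morphism to $X$ is a sum of composites of $2^\ell$ nonisomorphisms between
indecomposable modules. Those passing through a module in $\Omega\C$ are
negligible. The others vanish by the Harada--Sai lemma \cite[VI.1]{ARS}, which
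says that a composite of $2^\ell-1$ nonisomorphisms between indecomposable
modules of length at most $\ell$ is zero. By Lemma \ref{neg}(2), $1_X$ is
negligible, contradicting $J(X)=\m$. Hence $\C=\Omega\C$, and the assertion
follows from Proposition \ref{Yos}(3) and Lemma \ref{basic}(3).
\end{proof}

\end{document}
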